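# The Baum–Connes conjecture for actions with amenable orbit relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guentner, Willett and Yu proved the Baum–Connes conjecture with coefficients in $C(X)$ for actions $\Gamma\curvearrowright X$ of finite dynamical complexity. Tu's theorem covers all amenable actions, that is, those with amenable orbit relation and amenable stabilisers. We remove the amenability of the stabilisers: if the orbit relation is amenable, the conjecture holds for all coefficient algebras over $X$ if and only if it holds with coefficients for every stabiliser. This follows from a reduction theorem for actions that are amenable relative to a family of subgroups. The proof needs no exactness or dimension hypothesis, and it applies to $L^p$ crossed products. In particular, for every amenable action the $K$-theory of the reduced $L^p$ crossed product is $K_*^{\rm top}(\Gamma;C(X))$, for all $p\in[1,\infty)$.

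## 1. Introduction

Throughout, a countable discrete group $\Gamma$ acts on a nonempty compact metrizable space $X$. An *$X$-algebra* is a $\Gamma$-$C^*$-algebra $A$ with an equivariant unital $*$-homomorphism from $C(X)$ to the centre of its multiplier algebra. A group *satisfies BCC* if its reduced Baum–Connes assembly map is bijective for all separable coefficient algebras.

The orbit relation is *amenable* if it is amenable for every quasi-invariant probability measure. By Connes–Feldman–Weiss [CFW], this means that for each such measure there is an invariant conull Borel set on which the relation is an increasing union of Borel equivalence relations with finite classes. An action is amenable if and only if its orbit relation and all its stabilisers are amenable ([AR, Theorem 3.3.7], [AEG, Theorem 5.1]).

### Previous results

Guentner, Willett and Yu [GWY] proved that $\Gamma$ satisfies the Baum–Connes conjecture with coefficients in $C(X)$ if the action has finite dynamical complexity. They also showed that such actions are amenable and have locally finite stabilisers. The strongest related results known to me are the following.

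* Building on Higson–Kasparov [HK], Tu [Tu] proved the conjecture with coefficients for amenable groupoids, and more generally for a-T-menable ones. All stabilisers of such groupoids are a-T-menable.
* Oyono-Oyono [OO] developed the method of [GWY] into a permanence theorem for groupoids that can be repeatedly cut into two pieces.
* BCC holds for hyperbolic groups [La]. There are permanence theorems for normal subgroups [CE] and commensurated subgroups [De]. There is also one for relatively hyperbolic groups, under a residual finiteness hypothesis on the peripheral subgroups [NP].
* Chung [Ch] proved an $L^p$ version of the theorem of [GWY], still assuming finite dynamical complexity. Independence of $p$ for the $K$-theory of reduced $L^p$ algebras is known for certain groups with rapid decay [LY] and for groupoids of strong subexponential growth [AOP]. A coarse $\ell^p$ conjecture is proved in [WXYZ]. Unpublished work of Kasparov and Yu on proper actions on $\ell^p$-spaces is reported in [LY].

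BCC is false in general [HLS], and counterexamples without coefficients were announced in 2026 [OAI].

### New results

**Theorem A.** *Suppose that the orbit relation of $\Gamma\curvearrowright X$ is amenable. The following are equivalent.*

1. *Every stabiliser $\Gamma_x$ satisfies BCC.*
2. *$\Gamma$ satisfies the Baum–Connes conjecture with coefficients in every separable $X$-algebra.*

*In particular, (1) implies the conjecture with coefficients in $C(X)$.*

The stabilisers may, for example, be hyperbolic groups with property (T), and $\Gamma$ need not be exact. Theorem A follows from a more general reduction theorem.

**Definition 1.1.** A *coloured $\Gamma$-set* is a countable $\Gamma$-set $S$ with an equivariant surjection $\kappa:S\to I$ onto a $\Gamma$-set of *colours*. A *simplex* is a finite, possibly empty, subset of $S$ on which $\kappa$ is injective. Let $\Delta(S)\subset\ell^1(S)$ be the set of probability measures whose support is a simplex.

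For a finite set $E\subset\Gamma$ and $\varepsilon>0$, a continuous map $\mu:X\to\Delta(S)$ is *$(E,\varepsilon)$-equivariant* if
$$\|\mu(gx)-g\mu(x)\|_1\le\varepsilon\qquad(g\in E,\ x\in X).$$

Let $\mathcal F$ be a set of subgroups of $\Gamma$ that is closed under taking subgroups. The action is *amenable over $\mathcal F$* if for every $(E,\varepsilon)$ there is such a map for some $S$ in which the setwise stabiliser of every nonempty simplex belongs to $\mathcal F$.

**Example 1.2.** Let $S$ be a countable $\Gamma$-set, and suppose there are $(E,\varepsilon)$-equivariant continuous maps $X\to{\rm Prob}(S)$ for all $(E,\varepsilon)$. Give each point of $S$ its own colour. By compactness of $X$, we can restrict the measures to a large finite set and renormalise. So the action is amenable over the subgroups that have a finite orbit in $S$. For $S=\Gamma$, this says that amenable actions are amenable over the finite subgroups.

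An *exponent* is a number $p\in[1,\infty)$ or the symbol $\ell$. For each exponent, Section 2 defines a Banach algebra $A\rtimes_p\Gamma$ and an assembly map
$$K_*^{\rm top}(\Gamma;A)\to K_*(A\rtimes_p\Gamma).$$
We write ${\rm BC}_p(\Gamma,A)$ if this map is bijective. For $p=2$ it is the usual reduced assembly map. Moreover $A\rtimes_\ell\Gamma=\ell^1(\Gamma,A)$, and for $1\le p<\infty$ the algebra $C(X)\rtimes_p\Gamma$ is the usual reduced $L^p$ crossed product $F^p_\lambda(\Gamma\ltimes X)$.

**Theorem B.** *Suppose that $\Gamma\curvearrowright X$ is amenable over $\mathcal F$. Let $A$ be a separable $X$-algebra and $p$ an exponent. If ${\rm BC}_p(H,A)$ holds for all $H\in\mathcal F$, then ${\rm BC}_p(\Gamma,A)$ holds.*

**Theorem C.** *Assume one of the following:*

1. *the action is amenable;*
2. *the orbit relation is amenable and all stabilisers are a-T-menable;*
3. *$\Gamma$ is a-T-menable.*

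*Then for every $p\in[1,\infty)$, assembly and inclusion give isomorphisms*
$$K_*^{\rm top}(\Gamma;C(X))\cong K_*(\ell^1(\Gamma,C(X)))\cong K_*(F^p_\lambda(\Gamma\ltimes X)).$$

The theorem of [GWY] is contained in case (1) with $p=2$. Case (3), with $X$ a point, answers the question in [LY] on the $p$-independence of $K_*(F^p_\lambda(\Gamma))$ for all countable a-T-menable groups. Our $L^p$ assembly map has the ordinary topological $K$-theory as its domain. Chung's domain is defined by an $L^p$ localisation algebra, and I do not compare the two models.

Section 6 gives applications to Bowditch boundaries and co-amenable subgroups.

### Method and credit

We attach a Toeplitz algebra $R$ to a coloured $\Gamma$-set. A filtration of $R$ shows that passing from $A$ to $A\otimes R$ loses no $K$-theory if the simplex stabilisers contribute none (Section 3). An index argument shows that every class is lost once $\mu$ is sufficiently equivariant (Section 4). The proof of Theorem B uses neither [HK] nor [Tu].

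Several ideas are borrowed. The weighted operator in Section 4 is a discrete relative of the Bott–Dirac operator of [HK], built from tree operators in the style of [JV]. The reduction to a vanishing statement follows [CEO, MN]. Definition 1.1 combines the relative amenability used by Ozawa [Oz] with Bartels's finite $\mathcal F$-amenability [Ba], without the dimension bound. The convexity argument in Section 5 is of the kind used in [AR, Oz, ET]. Mixed $\ell^p$–Hilbert norms also appear in [WXYZ].

## 2. Crossed products and assembly maps

Tensor products of $C^*$-algebras are minimal. If $A$ is an $X$-algebra and $B$ is a $\Gamma$-$C^*$-algebra, then $A\otimes B$ is an $X$-algebra.

Let $\alpha$ be the action on $A$. Call a representation $\pi:A\to\mathcal B(H_\pi)$ *pointed* if there is $x\in X$ with $\pi(\varphi a)=\varphi(x)\pi(a)$ for all $\varphi\in C(X)$ and $a\in A$. For $f=\sum a_gu_g\in C_c(\Gamma,A)$ and $1\le p<\infty$, define an operator on $\ell^p(\Gamma,H_\pi)$ by
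$$(\tilde\pi(f)\xi)(k)=\sum_g\pi(\alpha_{k^{-1}}(a_g))\,\xi(g^{-1}k).$$
Put
$$\|f\|_p=\sup_{\pi\text{ pointed}}\|\tilde\pi(f)\|,\qquad\|f\|_\ell=\sum_g\|a_g\|.$$
For each exponent $p$, let $A\rtimes_p\Gamma$ be the corresponding completion of $C_c(\Gamma,A)$.

Irreducible representations are pointed. Hence $\max_g\|a_g\|\le\|f\|_p\le\|f\|_\ell$, and $A\rtimes_2\Gamma$ is the reduced crossed product. Multiplication by $u_g$, or by a multiplier of $A$ of norm at most one, is contractive.

A bounded operator $T$ on $\ell^p(\Gamma)$ has the same norm as $T\otimes1$ on $\ell^p(\Gamma,H)$ for any Hilbert space $H\neq0$, by the Marcinkiewicz–Zygmund theorem. So for $A=C(X)$ the supremum is already attained over the characters. This gives $C(X)\rtimes_p\Gamma=F_\lambda^p(\Gamma\ltimes X)$.

**Lemma 2.1.** *Let $p$ be an exponent, and let $A,B$ be $X$-algebras.*

*(a) An equivariant, $C(X)$-linear, completely positive contraction $\theta:A\to B$ induces a contraction $A\rtimes_p\Gamma\to B\rtimes_p\Gamma$. In particular, $K_*(-\rtimes_p\Gamma)$ is a homotopy invariant functor on $X$-algebras.*

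*(b) If $J\subset A$ is an invariant ideal, then $J\rtimes_p\Gamma$ is a closed ideal in $A\rtimes_p\Gamma$. If $A\to A/J$ has a section as in (a), the quotient is $(A/J)\rtimes_p\Gamma$. There is then a six-term exact sequence.*

*(c) The functor commutes with closures of increasing unions of invariant ideals, and with countable direct sums.*

*(d) If $0\ne V\subset W$ are separable unitary representations of $\Gamma$, the functor sends $A\otimes\mathcal K(V)\to A\otimes\mathcal K(W)$ to an isomorphism.*

*(e) Suppose $A=\bigoplus_{z\in Z}A_z$, where $Z$ is a countable $\Gamma$-set and $\alpha_g(A_z)=A_{gz}$. Then the inclusions induce*
$$\bigoplus_{[z]\in\Gamma\backslash Z}K_*(A_z\rtimes_p\Gamma_z)\cong K_*(A\rtimes_p\Gamma).$$

*Proof.* The norm comparisons below are immediate for $p=\ell$, so we give them for $1\le p<\infty$.

(a) Let $\pi$ be a representation of $B$ pointed at $x$. Take a minimal Stinespring dilation $\pi\theta=V^*\rho(\cdot)V$, with $\|V\|\le1$. The identity
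$$\pi\theta(b^*\varphi a b')=\varphi(x)\,\pi\theta(b^*ab')$$
and minimality show that $\rho$ is pointed at $x$. Equivariance gives $\tilde\pi(\theta f)=V^*\tilde\rho(f)V$, with $V$ acting pointwise.

(b) Pointed representations of $A$ restrict to $J$, and those of $J$ extend to pointed representations of $A$. So the inclusion is isometric. Let $q$ be the quotient map and $\theta$ a section. By (a), $q$ is surjective on crossed products, and $1-\theta q$ is a bounded projection onto its kernel. This projection maps $C_c(\Gamma,A)$ into $C_c(\Gamma,J)$, so the kernel is $J\rtimes_p\Gamma$.

(c) This follows from (b) and the continuity of Banach algebra $K$-theory.

(d) Let $U$ be the representation on $W$. The map $bu_g\mapsto b(1\otimes U_g)u_g$ identifies the algebraic crossed products for $\alpha\otimes{\rm Ad}\,U$ and $\alpha\otimes{\rm id}$. It is isometric: for nondegenerate $\pi$, the two operators are intertwined by the invertible isometry $\xi(k)\mapsto\pi(1\otimes U_k)\xi(k)$. It is also compatible with $V\subset W$. So we may assume that $U$ is trivial.

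By (a), applied to inclusions and compressions, the crossed product is now the closure of an increasing union of closed subalgebras $M_n(A\rtimes_p\Gamma)$. Hence a rank-one corner in $\mathcal K(V)$ induces an isomorphism for both $V$ and $W$.

(e) By (c), we may assume that $Z$ is a single orbit. Fix $z$, and put $H=\Gamma_z$. For $f\in C_c(H,A_z)$, the operator $\tilde\pi(f)$ is block diagonal over the cosets $Hk$. Its block at $Hk$ is the operator for $H$ associated with the pointed representation $\pi\alpha_{k^{-1}}|_{A_z}$. Every pointed representation of $A_z$ extends to $A$. So $A_z\rtimes_pH$ is isometrically the corner $1_z(A\rtimes_p\Gamma)1_z$.

For finite $\Phi\subset Z$ containing $z$, a choice of coset representatives identifies $1_\Phi(A\rtimes_p\Gamma)1_\Phi$ with $M_\Phi(A_z\rtimes_pH)$. The union of these corners is dense. ∎

Applying (a) and (b) to the cone extension gives
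$$K_*((A\otimes C_0(\mathbb R))\rtimes_p\Gamma)\cong K_{*+1}(A\rtimes_p\Gamma).\tag{2.1}$$

We use the following published facts.

* A stable, split exact, homotopy invariant functor from separable $\Gamma$-$C^*$-algebras to an additive category factors uniquely through $KK^\Gamma$ [Th, Me].
* There is a *Dirac morphism* $\mathsf D\in KK^\Gamma(\mathsf P,\mathbb C)$. This means that $\mathsf P$ lies in the localising subcategory generated by algebras induced from finite subgroups, and that $\mathsf D$ is invertible on restriction to every finite subgroup. The induced map $K_*((A\otimes\mathsf P)\rtimes_2\Gamma)\to K_*(A\rtimes_2\Gamma)$ is naturally isomorphic to the Baum–Connes assembly map [MN].
* The restriction of $\mathsf D$ to a subgroup $H$ is a Dirac morphism for $H$ [MN]. It is invertible if $H$ is a-T-menable [HK, MN].

Fix a separable $X$-algebra $A$. By Lemma 2.1, the functor $B\mapsto K_*((A\otimes B)\rtimes_p\Gamma)$ factors through $KK^\Gamma$. It is homological, because mapping cylinder extensions have equivariant completely positive contractive sections. It also preserves countable direct sums.

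The maps
$$K_*((A\otimes B)\rtimes_\ell\Gamma)\to K_*((A\otimes B)\rtimes_p\Gamma)$$
are natural on $KK^\Gamma$, by the universal property applied to the category of arrows of abelian groups. They are bijective when $B$ is induced from a finite subgroup. This follows from Lemma 2.1(e), since all our norms are equivalent for finite groups. Therefore they are bijective for $B=\mathsf P$.

Thus $K_*((A\otimes\mathsf P)\rtimes_p\Gamma)\cong K_*^{\rm top}(\Gamma;A)$ for every exponent. We define the assembly map for $p$ to be the map induced by $\mathsf D$. It factors through the assembly map for $\ell$.

Let $\mathsf N$ be a mapping cone of $\mathsf D$. For every subgroup $H\le\Gamma$, the long exact sequence gives
$${\rm BC}_p(H,A)\iff K_*((A\otimes\mathsf N)\rtimes_pH)=0.\tag{2.2}$$
So Theorem B follows by applying the next theorem to $A\otimes\mathsf N$.

**Theorem 2.2.** *Suppose that $\Gamma\curvearrowright X$ is amenable over $\mathcal F$. Let $A$ be an $X$-algebra with $K_*(A\rtimes_pH)=0$ for all $H\in\mathcal F$. Then $K_*(A\rtimes_p\Gamma)=0$.*

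We prove this in Sections 3 and 4.

## 3. The Toeplitz algebra of a coloured set

Fix a coloured $\Gamma$-set $\kappa:S\to I$. Let $\Omega$ be the $\Gamma$-set of functions $m:S\to\{0,1,2,\dots\}$ whose support is a simplex.

For a colour $i$, let $T_i\subset\Omega$ consist of the functions supported in $\kappa^{-1}(i)$. This is a star with centre $0$ and one ray $\{\delta_s,2\delta_s,\dots\}$ for each $s$ of colour $i$. The space $\ell^2\Omega$ is the tensor product of the spaces $\ell^2T_i$, taken with respect to their centre vectors.

Let $\mathcal T_s\subset\mathcal B(\ell^2T_{\kappa(s)})$ be the Toeplitz algebra of the ray $s$, acting as zero off that ray. Its unit $n_s$ is the projection onto the ray. Let $D_i$ be the $C^*$-algebra spanned by $\mathcal K(\ell^2T_i)$ and the $\mathcal T_s$ with $\kappa(s)=i$. Compressing to the ray $s$ and taking the symbol defines a $*$-homomorphism $q_s:D_i\to C(\mathbb T)$. It kills the compact operators and every $\mathcal T_t$ with $t\ne s$.

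For a simplex $\sigma$, let $\Omega^\sigma\subset\Omega$ consist of the functions that vanish on all points whose colour lies in $\kappa(\sigma)$. Define
$$R_\sigma=\Big(\bigotimes_{s\in\sigma}\mathcal T_s\Big)\otimes\mathcal K(\ell^2\Omega^\sigma)\subset\mathcal B(\ell^2\Omega).$$
This is the closed span of the elementary tensors $\bigotimes_ix_i$ in which $x_{\kappa(s)}\in\mathcal T_s$ for $s\in\sigma$, all other factors are compact, and almost all factors are the projection onto the centre. Multiplying factor by factor gives
$$R_\sigma R_\tau\subset R_{\sigma\cap\tau}.$$

Hence the closed span $R$ of all the $R_\sigma$ is a $\Gamma$-$C^*$-algebra. The closed span $J_k$ of those with $|\sigma|\le k$ is an invariant ideal. We have $J_0=\mathcal K(\ell^2\Omega)$, and $\bigcup_kJ_k$ is dense in $R$. The same factorwise computation shows that $D_i+\mathbb C1$, acting in the $i$-th factor, consists of multipliers of $R$.

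**Lemma 3.1.** *For $k\ge1$ there is an equivariant extension*
$$0\to J_{k-1}\to J_k\xrightarrow{\ q\ }\bigoplus_{|\sigma|=k}C(\mathbb T^\sigma)\otimes\mathcal K(\ell^2\Omega^\sigma)\to0$$
*with an equivariant completely positive contractive section.*

*Proof.* We have $R\subset\big(\bigotimes_{i\in\kappa(\sigma)}D_i\big)\otimes\mathcal B(\ell^2\Omega^\sigma)$. Let $q_\sigma$ be the restriction of $\big(\bigotimes_{s\in\sigma}q_s\big)\otimes{\rm id}$ to $R$. It kills $R_\tau$ unless $\sigma\subset\tau$, and it maps $R_\sigma$ onto $C(\mathbb T^\sigma)\otimes\mathcal K(\ell^2\Omega^\sigma)$. So $q=(q_\sigma)_{|\sigma|=k}$ is an equivariant surjection from $J_k$ onto the direct sum, and it kills $J_{k-1}$.

By nuclearity, the kernel of $q_\sigma|_{R_\sigma}$ is the sum of the ideals obtained by replacing one factor $\mathcal T_s$ by its compact operators. For $|\sigma|=k$, this kernel is therefore contained in $J_{k-1}$.

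Let $Q_\sigma$ be the projection onto the span of those $m\in\Omega$ with $m(s)>m(t)$ for all $s\in\sigma$ and $t\notin\sigma$. For distinct simplices of size $k$, these projections are orthogonal. Let $f\mapsto T_f$ be the tensor product of the usual Toeplitz sections, a unital completely positive map $C(\mathbb T^\sigma)\to\bigotimes_{s\in\sigma}\mathcal T_s$. Define a completely positive contraction by
$$\theta_\sigma(f\otimes b)=Q_\sigma(T_f\otimes b)Q_\sigma .$$

Suppose $b$ is the matrix unit indexed by $m,m'\in\Omega^\sigma$. Then this operator equals $(\chi_mT_f\chi_{m'})\otimes b$, where $\chi_m$ is the tensor product of the projections that remove the first $\max m$ points of each ray. Each $\chi_m$ has symbol $1$. So $\theta_\sigma$ takes values in $R_\sigma$ and is a section of $q_\sigma$.

By orthogonality, $\theta=\sum_\sigma\theta_\sigma$ is a completely positive contraction on the direct sum. It is an equivariant section of $q$. Finally, $x-\theta q(x)\in J_{k-1}$ for $x\in R_\tau$ with $|\tau|\le k$, and hence for all $x\in J_k$. Therefore $\ker q=J_{k-1}$. ∎

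**Proposition 3.2.** *Suppose that $K_*(A\rtimes_pH)=0$ for every subgroup $H$ that preserves a nonempty simplex. Then $A\otimes J_0\to A\otimes R$ induces an isomorphism on $K_*(-\rtimes_p\Gamma)$.*

*Proof.* By Lemma 3.1 and Lemma 2.1(b)–(e), it suffices to show that
$$K_*((A\otimes C(\mathbb T^\sigma))\rtimes_p\Gamma_\sigma)=0$$
for every nonempty simplex $\sigma$. Here the setwise stabiliser $\Gamma_\sigma$ permutes the coordinates of $\mathbb T^\sigma=(\mathbb R/\mathbb Z)^\sigma$.

Filter the torus by the closed invariant sets on which the coordinates take at most $j$ distinct nonzero values. The set on which they take exactly $j$ such values is a finite disjoint union of cells
$$\{0<t_1<\dots<t_j<1\}\cong\mathbb R^j.$$
There is one cell for each pattern of equalities and inequalities among $0$ and the coordinates, taken in $[0,1)$. A permutation that preserves a cell fixes it pointwise.

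The resulting extensions of separable commutative $C^*$-algebras have completely positive contractive sections, by the Choi–Effros theorem. Averaging makes the sections equivariant, since $\Gamma_\sigma$ acts through a finite group. By Lemma 2.1(e) and (2.1), each subquotient contributes a finite sum of groups $K_{*+j}(A\rtimes_pH)$ with $H\le\Gamma_\sigma$. These groups vanish. ∎

## 4. The index argument

### 4.1 Operators on Fock space

Let $\Lambda$ be the exterior Hilbert space of $\ell^2I$, graded by parity, with its natural representation of $\Gamma$. Let $\psi_i$ be the annihilation operators, so that
$$\psi_i\psi_j+\psi_j\psi_i=0,\qquad\psi_i\psi_j^*+\psi_j^*\psi_i=\delta_{ij}.$$
We grade $\ell^2\Omega\otimes\Lambda$ by its second factor.

For $s$ of colour $i$, let $v_s$ be the isometry of $\ell^2T_i$ that sends $j\delta_s$ to $(j+1)\delta_s$ for $j\ge0$ and fixes the other rays. Then $v_s\in D_i+\mathbb C1$. Its range projection $r_i$ is the projection onto the complement of the centre, and so depends only on $i$. Put
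$$c_s=v_s\psi_i^*+v_s^*\psi_i,\qquad d_s=\sqrt{-1}\;n_s(\psi_i^*-\psi_i).$$
These are odd self-adjoint multipliers of $R\otimes\mathcal K(\Lambda)$, and they depend equivariantly on $s$. We have
$$c_s^2=\Pi^{(i)}:=1-(1-r_i)\psi_i^*\psi_i,\qquad d_s^2=n_s.$$

Operators $c$ or $d$ belonging to different colours anticommute. If $s\ne t$ have the same colour $i$, then $d_sd_t=0$ and $c_sn_t=n_tc_s=n_t(\psi_i^*+\psi_i)$. Since $\psi_i^*+\psi_i$ anticommutes with $\psi_i^*-\psi_i$, we obtain
$$d_sd_t+d_td_s=0,\qquad c_sd_t+d_tc_s=0\qquad\text{for all }s\ne t.\tag{4.1}$$

Let $\Pi=\prod_i\Pi^{(i)}$, and let $\mathcal H$ be its range. Thus $\mathcal H$ is spanned by the basis vectors $m\otimes(i_1\wedge\dots\wedge i_k)$ with all $i_j\in\kappa({\rm supp}\,m)$. The projection $\Pi$ is invariant and commutes with all $c_s$ and $d_s$. It is a multiplier of $R\otimes\mathcal K(\Lambda)$, because
$$\Pi(x\otimes b)=r_{i_1}\cdots r_{i_k}x\otimes b$$
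whenever the range of $b$ is spanned by $i_1\wedge\dots\wedge i_k$.

Put
$$\mathcal I=\Pi(R\otimes\mathcal K(\Lambda))\Pi\subset R\otimes\mathcal K(\Lambda),$$
and let $\mathcal M\subset\mathcal B(\mathcal H)$ be the multiplier algebra of $\mathcal I$. From now on we regard $c_s$ and $d_s$ as elements of $\mathcal M$. In particular, $c_s^2=1$.

Let $\bar\Pi_\sigma\in R_\sigma$ be the projection onto the functions with support exactly $\sigma$, and put $\Pi_\sigma=(\bar\Pi_\sigma\otimes1)\Pi$. This is $\bar\Pi_\sigma$ tensored with a finite-rank projection, so it belongs to $\mathcal I$. The projection $\Pi_\emptyset$ has rank one, and its range is spanned by the invariant even vector $0\otimes1$.

An elementary tensor in $R_\tau$ whose compact factors are matrix units has its range under a single $\bar\Pi_\sigma$. Hence finite sums of the orthogonal projections $\Pi_\sigma$ form an approximate unit of $\mathcal I$.

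**Lemma 4.1.** *For $\mu\in\Delta(S)$, the element $c(\mu)=\sum_s\sqrt{\mu(s)}\,c_s$ is an odd self-adjoint unitary in $\mathcal M$. The map $c$ is equivariant, and*
$$\|c(\mu)-c(\nu)\|^2\le2\|\mu-\nu\|_1.$$

*Proof.* The summands of $c(\mu)$ anticommute, so $c(\mu)^2=1$. Equivariance is clear.

Write $c(\mu)-c(\nu)=\sum_iy_i$, where $y_i=\sqrt{\mu(s)}\,c_s-\sqrt{\nu(t)}\,c_t$ is the part of colour $i$. The $y_i$ are self-adjoint and anticommute, so $\|\sum y_i\|^2\le\sum\|y_i\|^2$. If $s=t$, then $\|y_i\|^2\le|\mu(s)-\nu(s)|$. If $s\ne t$, then $\|y_i\|^2\le2(\mu(s)+\nu(t))$. In both cases $\|y_i\|^2$ is at most twice the $\ell^1$-norm of $\mu-\nu$ on $\kappa^{-1}(i)$. ∎

**Lemma 4.2.** *There are odd self-adjoint elements $F_0,F\in\mathcal M$ such that:*

*(a) $F_0$ is invariant, $F_0^2=F^2=1-\Pi_\emptyset$, and $F_0F+FF_0\ge0$;*

*(b) $g(F)-F\in\mathcal I$ for all $g\in\Gamma$;*

*(c) $Fc_s+c_sF\in\mathcal I$ for all $s\in S$.*

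*Proof.* Choose a proper length function on $\Gamma$ and representatives $s_1,s_2,\dots$ for the orbits in $S$. Define
$$w(s)=\min\{|g|+j:s=gs_j\}.$$
Then $w\ge1$, the sublevel sets of $w$ are finite, and $|w(gs)-w(s)|\le|g|$.

Let $w_\sigma\in\ell^2S$ be the restriction of $w$ to a nonempty simplex $\sigma$. We claim that
$$\|w_\sigma\|_2^2/|\sigma|\to\infty\quad\text{as }\sigma\text{ leaves every finite set of simplices.}\tag{4.2}$$
Given $L$, let $b=|\{w\le L\}|$. If $|\sigma|\ge2b$, the ratio is at least $L^2/2$. If $|\sigma|<2b$ and $\sigma$ contains a point with $w^2\ge bL^2$, the same bound holds. Only finitely many simplices remain, which proves the claim.

For a finitely supported real function $\omega$ on $S$, put $d(\omega)=\sum\omega(s)d_s$. This operator commutes with every $\Pi_\sigma$. If $\omega$ and $\omega'$ are supported in $\sigma$, then (4.1) gives
$$(d(\omega)d(\omega')+d(\omega')d(\omega))\Pi_\sigma=2\langle\omega,\omega'\rangle\Pi_\sigma.\tag{4.3}$$

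Let $\omega_\sigma=w_\sigma/\|w_\sigma\|_2$, and define
$$F=\sum_{\sigma\ne\emptyset}d(\omega_\sigma)\Pi_\sigma,\qquad F_0=\sum_{\sigma\ne\emptyset}d(|\sigma|^{-1/2}1_\sigma)\Pi_\sigma.$$
These bounded block diagonal sums converge strictly, so they lie in $\mathcal M$. Part (a) follows from (4.3).

The operator $g(F)$ is defined by the same formula as $F$, with the weight $s\mapsto w(g^{-1}s)$. By (4.3),
$$\|(g(F)-F)\Pi_\sigma\|\le\frac{2|g|\,|\sigma|^{1/2}}{\|w_\sigma\|_2}.$$
So the blocks of $g(F)-F$ lie in $\mathcal I$, and they tend to zero by (4.2). This proves (b).

For (c), let $i=\kappa(s)$. The space $\mathcal H$ is the orthogonal sum of subspaces of two kinds, each invariant under both $c_s$ and $F$.

The first kind is $\Pi_\tau\mathcal H$, where $\tau$ contains a point of colour $i$ other than $s$. Here $Fc_s+c_sF=0$, by (4.1).

The second kind is $(\Pi_\sigma+\Pi_{\sigma\cup\{s\}})\mathcal H$, where $i\notin\kappa(\sigma)$. Suppose $\sigma\ne\emptyset$. The operator $d(\omega_\sigma)$ anticommutes with $c_s$. On this subspace it differs from $F$ in norm by at most
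$$\|\omega_{\sigma\cup\{s\}}-\omega_\sigma\|_2\le2w(s)/\|w_\sigma\|_2 .$$

Thus all blocks of $Fc_s+c_sF$ lie in $\mathcal I$, and they tend to zero by (4.2). ∎

### 4.2 Almost equivariant maps kill $K$-theory classes

Let $\iota:A\to A\otimes\mathcal I$ be the equivariant $*$-homomorphism $a\mapsto a\otimes\Pi_\emptyset$.

**Proposition 4.3.** *Let $A$ be an $X$-algebra and $y\in K_0(A\rtimes_p\Gamma)$. There is a pair $(E,\varepsilon)$ with the following property. For every coloured $\Gamma$-set $S$ that admits an $(E,\varepsilon)$-equivariant map $\mu:X\to\Delta(S)$, we have $\iota_*y=0$ in $K_0((A\otimes\mathcal I)\rtimes_p\Gamma)$.*

*Proof.* The algebra $A$ is an ideal in the unital $X$-algebra $A\oplus C(X)$, with product
$$(a,\varphi)(b,\chi)=(ab+\varphi b+\chi a,\ \varphi\chi).$$
This extension splits, and it still splits after tensoring with $\mathcal I$. By Lemma 2.1(b), we may therefore assume that $A$ is unital. It then suffices to treat $y=[e]$, where $e\in M_n(A\rtimes_p\Gamma)$ is a nonzero idempotent.

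Give matrices the sum of the norms of their entries, and let $L=\|e\|$. Choose a finite sum $f=\sum_{g\in E}a_gu_g$ with $a_g\in M_n(A)$, and then $\varepsilon>0$, such that
$$2\|e-f\|+\sqrt{2\varepsilon}\sum_g\|a_g\|<\frac1{2L^2}.$$

Now let $S$ and $\mu$ be given. Put
$$\mathfrak B=M_n((A\otimes\mathcal M)\rtimes_p\Gamma),\qquad\mathfrak J=M_n((A\otimes\mathcal I)\rtimes_p\Gamma).$$
Then $\mathfrak J$ is a closed ideal in the unital Banach algebra $\mathfrak B$. We map $e$ into $\mathfrak B$ using $a\mapsto a\otimes1$, which does not increase norms. Elements of $A\otimes\mathcal M$ are regarded as diagonal matrices. Invariant elements of $\mathcal M$ commute with $e$. By Lemma 4.2(b), $F$ commutes with $e$ modulo $\mathfrak J$.

Let $C\in A\otimes\mathcal M$ be the image of $c\circ\mu\in C(X)\otimes\mathcal M$. It is an odd self-adjoint unitary that commutes with $A\otimes1$. By Lemma 4.1, $\|g(C)-C\|\le\sqrt{2\varepsilon}$ for $g\in E$. Since $[C,a_gu_g]=a_g(C-g(C))u_g$, we obtain
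$$\|[e,C]\|<\frac1{2L^2}.\tag{4.4}$$

Let $\gamma_\pm\in\mathcal M$ be the projections onto the even and odd parts of $\mathcal H$. They commute with $e$. Call $T\in A\otimes\mathcal M$ *admissible* if it is odd and $eTe$ is invertible in $e\mathfrak Be$ modulo $\mathfrak J$. In that case $eTe$ is an isomorphism, modulo $\mathfrak J$, between the projective modules defined by $e\gamma_+$ and $e\gamma_-$. It therefore defines a relative class
$${\rm ind}(T)\in K_0(\mathfrak B,\mathfrak J)\cong K_0(\mathfrak J).$$
This is the usual index. It is constant along norm-continuous paths of admissible elements, and it vanishes if $eTe$ is invertible in $e\mathfrak Be$.

*Step 1: ${\rm ind}(F_0)=\iota_*y$.* The element $F_0$ commutes with $e$. It gives an isomorphism from the module defined by $e(\gamma_+-\Pi_\emptyset)$ to the module defined by $e\gamma_-$. So its index is $[e\Pi_\emptyset]=\iota_*y$.

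*Step 2: ${\rm ind}(F_0)={\rm ind}(F)$.* For $0\le t\le1$, Lemma 4.2(a) gives
$$((1-t)F_0+tF)^2\ge\tfrac12(1-\Pi_\emptyset).$$
So each element of this path is invertible modulo $\mathcal I$. It also commutes with $e$ modulo $\mathfrak J$, and is therefore admissible.

*Step 3: ${\rm ind}(F)=0$.* For $0\le t\le\pi/2$, put $G_t=F\cos t+C\sin t$. By Lemma 4.2(a) and (c), $G_t^2-1\in A\otimes\mathcal I$. We have the identity
$$(eG_te)^2=eG_t^2e+eG_t[e,G_t]e.$$
Modulo $\mathfrak J$, the right-hand side equals $e+\sin t\cdot eG_t[e,C]e$. The last term has norm less than one, by (4.4) and $\|G_t\|\le2$. A Neumann series shows that $G_t$ is admissible.

For $t=\pi/2$ we have $G_t=C$ and $C^2=1$, so the same computation holds in $\mathfrak B$ itself. Thus $eCe$ is invertible in $e\mathfrak Be$, and ${\rm ind}(F)={\rm ind}(C)=0$. ∎

**Proof of Theorem 2.2.** Let $y\in K_0(A\rtimes_p\Gamma)$. Choose $(E,\varepsilon)$ by Proposition 4.3, and then choose $S$ and $\mu$ by Definition 1.1. Consider
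$$A\to A\otimes\mathcal K(\ell^2\Omega)\to A\otimes R\to A\otimes R\otimes\mathcal K(\Lambda).$$
The outer maps are the corner embeddings given by the invariant basis vectors $0\in\Omega$ and $1\in\Lambda$. All three maps induce isomorphisms on $K_*(-\rtimes_p\Gamma)$, by Lemma 2.1(d) and Proposition 3.2.

The composite is $a\mapsto a\otimes\Pi_\emptyset$. It factors through $\iota$, so it kills $y$. Hence $y=0$.

For $K_1$, apply this to $A\otimes C_0(\mathbb R)$ and use (2.1). ∎

This completes the proof of Theorem B.

## 5. Amenable orbit relations

The colours in Definition 1.1 are what allow a reduction to subgroups of the stabilisers themselves. Example 1.2 alone would also bring in their finite-index overgroups.

**Proposition 5.1.** *If the orbit relation is amenable, then the action is amenable over the family of subgroups that fix a point of $X$.*

*Proof.* Fix a finite set $E\subset\Gamma$ containing $1$, and fix $0<\delta<1/2$. Let
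$$S_0=\bigsqcup_L\Gamma/L,$$
where $L$ runs over the finitely generated subgroups that fix a point of $X$. This $\Gamma$-set is countable, and each of its stabilisers fixes a point of $X$.

A *patch* is a family $\varphi=(\varphi_s)_{s\in S_0}$ of continuous functions $X\to[0,1]$ with disjoint supports, almost all of them zero. Its *good set* $G(\varphi)$ is the interior of
$$\{x:\text{there is }s\in S_0\text{ with }\varphi_{gs}(gx)=1\text{ for all }g\in E\}.$$

*Step 1: for every probability measure $\lambda$ on $X$, some patch satisfies $\lambda(G(\varphi))>1-\delta$.*

The measure $\lambda$ is absolutely continuous with respect to a quasi-invariant probability measure, namely a weighted sum of its translates. By [CFW], there is a Borel subrelation $\sim$ of the orbit relation, with finite classes, such that
$$Y=\{x:gx\sim x\text{ for all }g\in E\}$$
satisfies $\lambda(Y)>1-\delta$.

Choose a Borel map $t:X\to X$ that selects one point from each class. Choose also a Borel map $\beta:X\to\Gamma$ with $\beta(x)t(x)=x$. Let $L(x)$ be the subgroup generated by the finite set
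$$\{\beta(gx')^{-1}g\,\beta(x'):g\in E,\ x'\sim x\sim gx'\}.$$
This set depends on $x$ in a Borel way, and only through the class of $x$. All its elements fix $t(x)$.

Define $f(x)=\beta(x)L(x)\in\Gamma/L(x)\subset S_0$. Then $f$ is Borel, and
$$f(gx)=gf(x)\qquad(x\in Y,\ g\in E).$$

Apply inner regularity to the measure $\sum_{g\in E}g_*\lambda$. This gives compact sets $C_s\subset f^{-1}(s)$, almost all empty, such that
$$Y'=\{x\in Y:gx\in\textstyle\bigcup_sC_s\text{ for all }g\in E\}$$
still has measure greater than $1-\delta$. Choose a patch with $\varphi_s=1$ on a neighbourhood of $C_s$. Then $Y'\subset G(\varphi)$.

*Step 2: there are patches $\varphi^1,\dots,\varphi^n$ such that every $x\in X$ lies in more than $(1-\delta)n$ of the sets $G(\varphi^j)$.*

Let $\mathcal C$ be the convex hull of the continuous functions $X\to[0,1]$ that vanish outside some good set. Suppose that $\mathcal C$ misses the open convex set
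$$\{h\in C(X,\mathbb R):\min h>1-\delta\}.$$
The Hahn–Banach theorem then separates the two sets by a nonzero functional. The open set is stable under adding nonnegative functions, so the functional can be normalised to a probability measure $\lambda$. It satisfies $\int h\,d\lambda\le1-\delta$ for all $h\in\mathcal C$, which contradicts Step 1.

So some element of $\mathcal C$ has minimum greater than $1-\delta$. Perturb its coefficients to rational numbers, and repeat the corresponding patches accordingly.

*Step 3: construction of $\mu$.*

Let $S=S_0\times\{1,\dots,n\}$, coloured by the second coordinate, with the trivial action on the colours. A subgroup that preserves a nonempty simplex fixes each of its points. It therefore fixes a point of $X$.

Define a continuous map $\nu:X\to\ell^1(S)$ by
$$\nu(x)(s,j)=\varphi^j_s(x)/n.$$
The support of $\nu(x)$ is a simplex, and $\|\nu(x)\|_1\ge1-\delta$. If $x\in G(\varphi^j)$ and $g\in E$, then $\nu(gx)$ and $g\nu(x)$ agree on the colour $j$. Every other colour contributes at most $2/n$ to their distance. So $\|\nu(gx)-g\nu(x)\|_1\le2\delta$.

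Thus $\mu(x)=\nu(x)/\|\nu(x)\|_1$ is $(E,8\delta)$-equivariant. ∎

## 6. Proofs of Theorems A and C, and applications

We use two results of [CE, Section 2]. First, BCC passes to subgroups. Second, for $H\le\Gamma$, the conjecture for $H$ with coefficients in $B$ is equivalent to the conjecture for $\Gamma$ with coefficients in ${\rm Ind}_H^\Gamma B$.

**Proof of Theorem A.** Assume (1). Then every subgroup that fixes a point satisfies BCC. Proposition 5.1 and Theorem B, with $p=2$, give (2).

Assume (2), and let $B$ be a separable $\Gamma_x$-$C^*$-algebra. The orbit map $\Gamma/\Gamma_x\to X$ makes ${\rm Ind}_{\Gamma_x}^\Gamma B$ an $X$-algebra. So $\Gamma_x$ satisfies the conjecture with coefficients in $B$. ∎

**Proof of Theorem C.** If $H\le\Gamma$ is finite or a-T-menable, then $\mathsf N\cong0$ in $KK^H$. By (2.2), ${\rm BC}_p(H,C(X))$ then holds for every exponent, including $\ell$.

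It follows that ${\rm BC}_p(\Gamma,C(X))$ holds for every exponent. In case (3), take $H=\Gamma$. In case (1), use Example 1.2 and Theorem B. In case (2), use Proposition 5.1 and Theorem B.

The assembly map for $p$ is the assembly map for $\ell$ followed by the map induced by inclusion. So the latter map is also bijective. ∎

**Corollary 6.1.** *Let $\Gamma$ be finitely generated and hyperbolic relative to finitely many subgroups that satisfy BCC. Let $\partial\Gamma$ be its Bowditch boundary. Then $\Gamma$ satisfies the Baum–Connes conjecture with coefficients in $C(\partial\Gamma)\otimes B$, for every separable $\Gamma$-$C^*$-algebra $B$.*

*Proof.* The orbit relation on $\partial\Gamma$ is hyperfinite [Ka, Corollary B]. Each stabiliser is finite, virtually infinite cyclic, or conjugate to a peripheral subgroup [Bo]. Apply Theorem A. ∎

For example, take the peripheral subgroup
$$P=(A_5\wr\mathbb Z)\times(\mathbb Z^2\rtimes SL_2(\mathbb Z)).$$
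It has an amenable normal subgroup with virtually free quotient, so it satisfies BCC [HK, CE]. It is not a-T-menable, because of relative property (T). Since $P$ is a stabiliser, Tu's theorem does not apply to the boundary action. Nor is $P$ residually finite, so the hypothesis in [NP] fails as well.

**Corollary 6.2.** *Let $H\le\Gamma$ be co-amenable, meaning that $\Gamma/H$ has an invariant mean. Let $A$ be a separable $\Gamma$-$C^*$-algebra. Suppose that every subgroup with a finite orbit in $\Gamma/H$ satisfies the Baum–Connes conjecture with coefficients in $A$. Then so does $\Gamma$.*

*Proof.* By Day's convexity argument, the invariant mean gives almost invariant probability measures on $\Gamma/H$. Apply Example 1.2 and Theorem B, with $X$ a point. ∎

In contrast to [CE] and [De], the subgroup $H$ need not be normal or commensurated.
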